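\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\du}{\mathrm{d}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ind}{ind}

\title[A Darboux involution and the inverse spectral theorem]{A Darboux involution and the inverse spectral theorem for eigenparameter dependent boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{34A55, 34B07, 34B24, 34L40}

\keywords{Darboux transformation, Sturm--Liouville problem, Herglotz--Nevanlinna function, norming constants, inverse problem}

\begin{document}

\begin{abstract}
We give a short proof of Guliyev's characterization of the eigenvalues and norming constants of Sturm--Liouville problems with rational Herglotz--Nevanlinna functions of the eigenvalue parameter in both boundary conditions. The reduction to constant boundary conditions is made by one involution, which changes the characteristic function by at most a linear factor. All the necessary spectral information is read off from this fact.
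\end{abstract}

\maketitle

\tableofcontents

\section{Introduction} \label{sec:introduction}

Let $q \in \mathscr{L}_1(0,\pi)$ be real-valued. This note concerns the problem $\mathscr{P}(q,f,F)$ formed by the equation
\begin{equation} \label{eq:SL}
  -y''(x) + q(x) y(x) = \lambda y(x)
\end{equation}
together with the conditions
\begin{equation} \label{eq:boundary}
  y'(0) = -f(\lambda) y(0), \qquad y'(\pi) = F(\lambda) y(\pi).
\end{equation}
Each of $f$ and $F$ is either the symbol $\infty$, which stands for the Dirichlet condition, or a rational Herglotz--Nevanlinna function, that is, a function of the form
\begin{equation} \label{eq:f}
  h_0 \lambda + h + \sum_{k=1}^d \frac{\delta_k}{h_k - \lambda}, \qquad h_0 \ge 0, \quad h \in \mathbb{R}, \quad \delta_k > 0, \quad h_1 < \ldots < h_d.
\end{equation}

Guliyev \cite[Theorems 4.2 and 4.7]{G17} proved that such problems with $q \in \mathscr{L}_2(0,\pi)$ are in one-to-one correspondence, through their eigenvalues and norming constants, with the sequences that obey the obvious inequalities and two explicit asymptotic formulas. Our aim is a simpler proof of this result, which is restated in full as Theorem~\ref{thm:main}. As in \cite{G17}, the Gelfand--Levitan theorem for constant boundary conditions is taken as known. Nothing about eigenparameter dependent conditions is assumed.

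The use of Darboux transformations for such conditions goes back to Churchill \cite{C42}. Binding, Browne and Watson \cite{BBW02} solved the inverse problem in this way when only one condition depends on $\lambda$. The proof in \cite{G17} uses a direct and an inverse transformation, constructed separately. The new boundary coefficients are analyzed by locating and counting their poles, extra eigenvalues are excluded by asymptotics and Rouch\'e's theorem, and the new norming constants are found by integration. The inversion rests on a further calculation of the first norming constant. The scheme was later extended to distributional potentials \cite{G19}, where a direct argument excludes the extra eigenvalues, and to inverse square singularities \cite{G23}. Bondarenko \cite{B25} arranged it into four transformations in order to prove uniform stability.

We keep the Darboux method, but apply it to the two solutions $\varphi$ and $\psi$ fixed by the boundary conditions, for all $\lambda$ at once, instead of to eigenfunctions. This has three advantages. First, the eigenvalues and all the norming constants, including a newly inserted one, follow from one identity for the Wronskian of $\varphi$ and $\psi$. Second, the new boundary coefficients are handled by one partial fraction expansion and one polynomial identity, whether their indices go up or down. Third, the transformation is its own inverse, so no inverse has to be constructed. We need no asymptotic estimates of solutions, no counting of zeros or poles, and no operator in an extended Hilbert space.

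Several ingredients are borrowed. The index, the normalization of $\varphi$ and $\psi$, the formula for the new boundary coefficients, the statement of Lemma~\ref{lem:gamma} and the idea of encoding a boundary condition by a monic polynomial are from \cite{G17}. The moves on pairs of indices are those of \cite{G17}, \cite{G23}, \cite{B25}. The behavior of Wronskians under a Darboux transformation and the insertion of an eigenvalue by a positive combination of the left and right solutions are classical \cite{C55}, \cite{DT79}, and such combinations are used for the present problems in \cite{G23}. The proof of Lemma~\ref{lem:positive} is an instance of the eigencurve method \cite{BB95}.

Section~\ref{sec:preliminaries} fixes the notation and contains two lemmas on a single problem. The involution is constructed in Section~\ref{sec:transformations}. Theorem~\ref{thm:main} is deduced from it in Section~\ref{sec:applications}.

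\section{Preliminaries} \label{sec:preliminaries}

\subsection{Notation} \label{ss:notation}

Let $\mathscr{R}$ consist of $\infty$ and the functions \eqref{eq:f}. Recall that these functions are exactly the real rational functions with nonnegative imaginary part in the upper half-plane. In particular, if $g \not\equiv 0$ is one of them, then so is $-1/g$.

For $f$ given by \eqref{eq:f} put
\[
  (\ind f, h_0') := \begin{cases} (2d+1,\ 1/h_0), & h_0 > 0, \\ (2d,\ 1), & h_0 = 0, \end{cases} \qquad
  f_\downarrow(\lambda) := h_0' \prod_{k=1}^d (h_k - \lambda), \qquad f_\uparrow := f f_\downarrow.
\]
Note that $f_\downarrow > 0$ to the left of the poles of $f$. For $f = \infty$ put $\ind f := -1$, $f_\downarrow := 0$ and $f_\uparrow := -1$. In every case $f_\downarrow$ and $f_\uparrow$ are polynomials without common zeros. A look at the leading terms shows that
\begin{equation} \label{eq:monic}
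  p_f(z) := z f_\downarrow(-z^2) - f_\uparrow(-z^2) \quad \text{is monic of degree } \ind f + 1,
\end{equation}
and that $f_\downarrow(-z^2)$ contains no power of $z$ higher than $z^{\ind f}$.

Define solutions $\varphi(x,\lambda)$ and $\psi(x,\lambda)$ of \eqref{eq:SL} by
\begin{equation} \label{eq:phi_psi}
  (\varphi, \varphi')\big|_{x=0} = (f_\downarrow, -f_\uparrow), \qquad (\psi, \psi')\big|_{x=\pi} = (F_\downarrow, F_\uparrow).
\end{equation}
The conditions \eqref{eq:boundary} are read with denominators cleared, so they say that $y$ is a multiple of both $\varphi$ and $\psi$. Writing $W(y_1,y_2) := y_1 y_2' - y_1' y_2$, we see that the eigenvalues are the zeros of the entire function
\[
  \chi(\lambda) := W(\varphi, \psi).
\]
The reflection $x \mapsto \pi - x$ exchanges the roles of $(f,\varphi)$ and $(F,\psi)$.

\subsection{Spectral data} \label{ss:spectraldata}

All eigenvalues are real. Indeed, for an eigenfunction $y$ with nonreal $\lambda$, integration by parts would give
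\[
  \im \lambda \int_0^\pi |y|^2 \,\du x + |y(0)|^2 \im f(\lambda) + |y(\pi)|^2 \im F(\lambda) = 0
\]
(Dirichlet terms omitted), and no cancellation is possible here.

At an eigenvalue $\lambda$ we have $\psi = \beta \varphi$ with a real $\beta \ne 0$. The \emph{norming constant} of $\lambda$ is
\[
  \gamma := \int_0^\pi \varphi^2(x,\lambda) \,\du x + (f' f_\downarrow^2)(\lambda) + \beta^{-2} (F' F_\downarrow^2)(\lambda) > 0.
\]
Here $f' f_\downarrow^2$ means the polynomial $f_\uparrow' f_\downarrow - f_\uparrow f_\downarrow'$, which is nonnegative on $\mathbb{R}$, and likewise for $F$. The pairs $(\lambda_n, \gamma_n)$ of eigenvalues and norming constants form the \emph{spectral data}. They are numbered from $n = 0$ in increasing order of $\lambda_n$, which Lemma~\ref{lem:positive} permits.

\begin{lemma} \label{lem:gamma}
At every eigenvalue, $\chi'(\lambda) = \beta \gamma$. In particular, the zeros of $\chi$ are simple.
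\end{lemma}
\begin{proof}
Let a dot denote $\partial / \partial \lambda$. By \eqref{eq:SL} we have $W(\dot\varphi, \varphi)' = \varphi^2$. By \eqref{eq:phi_psi}, $W(\dot\varphi,\varphi) = f' f_\downarrow^2$ at $x = 0$ and $W(\psi,\dot\psi) = F' F_\downarrow^2$ at $x = \pi$. Evaluating at $x = \pi$, we get
\[
  \chi'(\lambda) = W(\dot\varphi,\psi) + W(\varphi,\dot\psi) = \beta W(\dot\varphi,\varphi) + \beta^{-1} W(\psi,\dot\psi) = \beta \gamma. \qedhere
\]
\end{proof}

\subsection{The smallest eigenvalue and positive solutions} \label{ss:positive}

\begin{lemma} \label{lem:positive}
There is a smallest eigenvalue $\lambda_0$, and it lies to the left of all poles of $f$ and $F$. For $\mu \le \lambda_0$ the functions $\varphi(\cdot,\mu)$ and $\psi(\cdot,\mu)$ are positive on $(0,\pi)$. For $\mu < \lambda_0$ we also have $\varphi(\pi,\mu) > 0$, $\psi(0,\mu) > 0$ and $\chi(\mu) < 0$.
\end{lemma}
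\begin{proof}
Let $h_*$ be the smallest of the poles of $f$ and $F$, or $+\infty$ if there are none. For $\mu < h_*$ consider the form
\[
  Q_\mu(y) := \int_0^\pi (y'^2 + q y^2) \,\du x - f(\mu) y^2(0) - F(\mu) y^2(\pi)
\]
on real $y \in \mathscr{W}_2^1[0,\pi]$. At a Dirichlet endpoint we drop the boundary term and require $y$ to vanish. By Rayleigh's principle, the minimum $e(\mu)$ of $Q_\mu(y) / \|y\|_2^2$ is the smallest eigenvalue of the problem with the \emph{constant} coefficients $f(\mu)$ and $F(\mu)$, and the minimizers are its eigenfunctions.

This minimum is a finite, concave, nonincreasing function of the two constants. Hence $e$ is continuous and nonincreasing. If $h_* < +\infty$, then $f$ or $F$ tends to $+\infty$ as $\mu \uparrow h_*$, and a fixed test function shows that $e(\mu) \to -\infty$. Thus $e(\mu) - \mu$ decreases strictly from $+\infty$ to $-\infty$ on $(-\infty,h_*)$. Its only zero $\lambda_0$ is an eigenvalue of $\mathscr{P}(q,f,F)$.

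Let $\mu \le \lambda_0$, so that $\mu \le e(\mu)$. By \eqref{eq:phi_psi}, the function $\varphi = \varphi(\cdot,\mu)$ is positive just to the right of $0$. Suppose that $\varphi(c) = 0$ with $0 < c \le \pi$, and let $y$ equal $\varphi$ on $[0,c]$ and zero elsewhere. Then $Q_\mu(y) = \mu \|y\|_2^2$, so $\mu = e(\mu)$ and $y$ is an eigenfunction. This forces $\mu = \lambda_0$ and $c = \pi$. The claims about $\psi$ follow by reflection.

Finally, let $\mu < \lambda_0$. If $F = \infty$, then $\chi(\mu) = -\varphi(\pi) < 0$. Otherwise
\[
  0 < Q_\mu(\varphi) - \mu \|\varphi\|_2^2 = -\varphi(\pi) \chi(\mu) / F_\downarrow(\mu),
\]
and again $\chi(\mu) < 0$. In particular, no eigenvalue lies below $\lambda_0$.
\end{proof}

\section{Transformations} \label{sec:transformations}

\subsection{Seeds} \label{ss:seeds}

A \emph{seed} of $\mathscr{P}(q,f,F)$ is a pair $(\mu,u)$, where $\mu \le \lambda_0$ and $u$ is a solution of \eqref{eq:SL} with $\lambda = \mu$ that is positive on $[0,\pi]$ and satisfies
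\begin{equation} \label{eq:seed}
  W(u, \varphi(\cdot,\mu)) \ge 0, \qquad W(\psi(\cdot,\mu), u) \ge 0.
\end{equation}
We do not distinguish between positive multiples of $u$. The \emph{type} of the seed is the pair $(i,j)$, where $i = 1$ if the first Wronskian vanishes and $i = 0$ if it does not, and $j$ is defined in the same way by the second Wronskian.

\begin{lemma} \label{lem:seeds}
The following list of seeds is complete and has no repetitions:
\[
\begin{array}{llll}
  \text{type } (0,0)\colon & \mu < \lambda_0, & u = \varphi(\cdot,\mu) + t \psi(\cdot,\mu), & t > 0; \\
  \text{type } (1,0)\colon & \mu < \lambda_0, & u = \varphi(\cdot,\mu), & \text{provided } f \ne \infty; \\
  \text{type } (0,1)\colon & \mu < \lambda_0, & u = \psi(\cdot,\mu), & \text{provided } F \ne \infty; \\
  \text{type } (1,1)\colon & \mu = \lambda_0, & u = \varphi(\cdot,\mu), & \text{provided } f, F \ne \infty.
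\end{array}
\]
\end{lemma}
\begin{proof}
If $\mu < \lambda_0$, we can write $u = A \varphi + B \psi$. The Wronskians \eqref{eq:seed} equal $-B \chi(\mu)$ and $-A \chi(\mu)$, so \eqref{eq:seed} means that $A, B \ge 0$. If $\mu = \lambda_0$, then $\psi = \beta \varphi$ with $\beta > 0$, and $W(\psi,u) = -\beta W(u,\varphi)$. So \eqref{eq:seed} means that $u$ is a multiple of $\varphi$ and of $\psi$. In both cases Lemma~\ref{lem:positive} and \eqref{eq:phi_psi} show that $u$ is positive on $[0,\pi]$ exactly under the stated provisos.
\end{proof}

\subsection{Transformation of the equation and the boundary conditions} \label{ss:boundary}

Fix a seed $(\mu,u)$ of type $(i,j)$ and put
\[
  w := \frac{u'}{u}, \qquad \widehat{q} := q - 2w' = 2\mu + 2w^2 - q, \qquad Dy := y' - wy = \frac{W(u,y)}{u}.
\]
Since $w$ is continuous, $\widehat{q}$ belongs to $\mathscr{L}_1$ or $\mathscr{L}_2$ whenever $q$ does. The equality $w' + w^2 = q - \mu$ gives, for any solution $y$ of \eqref{eq:SL},
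\begin{equation} \label{eq:factor}
  (Dy)' + w \, Dy = (\mu - \lambda) y.
\end{equation}
One more differentiation shows that $Dy$ solves \eqref{eq:SL} with the potential $\widehat{q}$. For $\lambda = \mu$, so does $1/u$. Define
\[
  \widehat\varphi := \frac{D\varphi}{(\mu - \lambda)^i}, \qquad \widehat\psi := -\frac{D\psi}{(\mu - \lambda)^j}.
\]
These solutions are entire in $\lambda$, because we divide only when the numerator vanishes identically at $\lambda = \mu$. By \eqref{eq:factor},
\begin{equation} \label{eq:pair}
\begin{aligned}
  \varphi' - w \varphi &= (\mu - \lambda)^i \widehat\varphi, & \widehat\varphi' + w \widehat\varphi &= (\mu - \lambda)^{1-i} \varphi, \\
  \psi' - w \psi &= -(\mu - \lambda)^j \widehat\psi, \qquad & \widehat\psi' + w \widehat\psi &= -(\mu - \lambda)^{1-j} \psi.
\end{aligned}
\end{equation}

\begin{lemma} \label{lem:boundary}
The functions $\widehat\varphi$ and $\widehat\psi$ satisfy \eqref{eq:phi_psi} for some $\widehat{f}, \widehat{F} \in \mathscr{R}$ with
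\[
  \ind \widehat{f} = \ind f + 1 - 2i, \qquad \ind \widehat{F} = \ind F + 1 - 2j.
\]
\end{lemma}
\begin{proof}
By reflection it is enough to treat $\widehat\varphi$. Put $\tau := -w(0)$, $a := \widehat\varphi(0,\cdot)$ and $b := -\widehat\varphi'(0,\cdot)$. At $x = 0$ the first line of \eqref{eq:pair} reads
\begin{equation} \label{eq:ab}
  \tau f_\downarrow - f_\uparrow = (\mu - \lambda)^i a, \qquad -\tau a - b = (\mu - \lambda)^{1-i} f_\downarrow.
\end{equation}
So $a$ and $b$ are real polynomials. They have no common zero $\lambda \ne \mu$, since it would be a common zero of $f_\downarrow$ and $f_\uparrow$. Nor do both vanish at $\mu$: if $i = 0$ then $a(\mu) = W(u,\varphi)/u(0) \ne 0$, and if $i = 1$ then $\varphi(\cdot,\mu)$ is a multiple of $u$, so that $f_\downarrow(\mu) \ne 0$.

Let $\widehat{f} := b/a$, with $\widehat{f} := \infty$ if $a \equiv 0$. We claim that $\widehat{f} \in \mathscr{R}$. This is clear if $a \equiv 0$, and also if $f = \infty$, since then $\widehat{f} = -\tau$. Otherwise \eqref{eq:ab} gives $\widehat{f} = -\tau - 1/g$, where
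\[
  g(\lambda) := \frac{f(\lambda) - \tau}{\lambda - \mu} = h_0 + \frac{\tau - f(\mu)}{\mu - \lambda} + \sum_{k=1}^d \frac{\delta_k}{h_k - \mu} \cdot \frac{1}{h_k - \lambda}.
\]
Here $h_k > \mu$ by Lemma~\ref{lem:positive}, and $\tau \ge f(\mu)$ by the first inequality in \eqref{eq:seed}. Hence $g \in \mathscr{R}$, and the claim follows.

Having no common zeros, $a$ and $b$ equal $c \widehat{f}_\downarrow$ and $c \widehat{f}_\uparrow$ for a constant $c \ne 0$. Put $\lambda = -z^2$ and apply \eqref{eq:ab} to $za - b = (z + \tau) a + (-\tau a - b)$. The result is
\begin{equation} \label{eq:p}
  c \, (z^2 + \mu)^i \, p_{\widehat{f}}(z) = (z + \tau) \, p_f(z) + (\mu + \tau^2) f_\downarrow(-z^2).
\end{equation}
The right-hand side is monic of degree $\ind f + 2$. By \eqref{eq:monic}, therefore, $c = 1$ and $\ind \widehat{f} = \ind f + 1 - 2i$.
\end{proof}

\subsection{Transformation of problems} \label{ss:problems}

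We say that the seed transforms $\mathscr{P} = \mathscr{P}(q,f,F)$ into $\widehat{\mathscr{P}} = \mathscr{P}(\widehat{q},\widehat{f},\widehat{F})$. Hats will mark the objects attached to $\widehat{\mathscr{P}}$.

\begin{theorem} \label{thm:involution}
Let $(\mu,u)$ be a seed of $\mathscr{P}$ of type $(i,j)$.
\begin{enumerate}
\item[(a)] We have $\widehat\chi(\lambda) = (\mu - \lambda)^{1-i-j} \chi(\lambda)$. Thus type $(0,0)$ adds the eigenvalue $\mu$, type $(1,1)$ removes it, and the other two types preserve the spectrum.
\item[(b)] At every eigenvalue $\lambda \ne \mu$ we have $\widehat\gamma = (\lambda - \mu)^{1-2i} \gamma$.
\item[(c)] If $u = \varphi(\cdot,\mu) + t \psi(\cdot,\mu)$ is of type $(0,0)$, then the added eigenvalue has the norming constant $-t \chi(\mu)$.
\item[(d)] The pair $(\mu, 1/u)$ is a seed of $\widehat{\mathscr{P}}$ of type $(1-i, 1-j)$, and it transforms $\widehat{\mathscr{P}}$ into $\mathscr{P}$.
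\end{enumerate}
\end{theorem}
\begin{proof}
(a) By \eqref{eq:factor},
\[
  W(D\varphi, D\psi) = (\mu - \lambda)(\psi \, D\varphi - \varphi \, D\psi) = (\lambda - \mu) \chi(\lambda).
\]
Now divide by $-(\mu - \lambda)^{i+j}$, and recall that the zeros of $\chi$ are simple.

(b) From $\psi = \beta \varphi$ we get $\widehat\beta = -(\mu - \lambda)^{i-j} \beta$, and from (a) we get $\widehat\chi'(\lambda) = (\mu - \lambda)^{1-i-j} \chi'(\lambda)$. Take the quotient and use Lemma~\ref{lem:gamma}.

(c) At $\lambda = \mu$ we have $\widehat\varphi = W(u,\varphi)/u = -t \chi(\mu)/u$ and $\widehat\psi = W(\psi,u)/u = -\chi(\mu)/u$. Hence $\widehat\beta = 1/t$, while $\widehat\chi'(\mu) = -\chi(\mu)$ by (a). Use Lemma~\ref{lem:gamma} again.

(d) By (a), $\widehat{\mathscr{P}}$ has no eigenvalues below $\mu$. By \eqref{eq:pair},
\[
  W(1/u, \widehat\varphi) = (\mu - \lambda)^{1-i} \varphi / u, \qquad W(\widehat\psi, 1/u) = (\mu - \lambda)^{1-j} \psi / u.
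\]
At $\lambda = \mu$ the first expression is zero if $i = 0$ and positive if $i = 1$. The same holds for the second expression and $j$. So $(\mu,1/u)$ is a seed of the stated type. Passing to it replaces $w$ by $-w$. This restores $q$, and by the second column of \eqref{eq:pair} it restores $\varphi$ and $\psi$, hence also $f$ and $F$.
\end{proof}

Thus $(\mathscr{P}, \mu, u) \mapsto (\widehat{\mathscr{P}}, \mu, 1/u)$ is an involution on the set of problems equipped with a seed.

\begin{remark}
The transformation $\widehat{\mathbf{T}}$ of \cite{G17} corresponds to the seed of type $(1,1)$ if $f, F \ne \infty$, and otherwise to the seed of type $(1,0)$ or $(0,1)$ with $\mu = \lambda_0 - 2$. Its inverse $\widetilde{\mathbf{T}}$ corresponds to the seeds of the opposite types. So Theorem~\ref{thm:involution} contains \cite[Theorems 3.3, 3.5 and 3.6]{G17}, and part (c) takes the place of the calculation in \cite[Subsubsection 3.2.1]{G17}.
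\end{remark}

\section{Applications} \label{sec:applications}

\subsection{Inverse problem by spectral data} \label{ss:inverse}

For integers $M, N \ge -1$ let $\mathcal{X}_{M,N}$ be the set of problems $\mathscr{P}(q,f,F)$ with $q \in \mathscr{L}_2(0,\pi)$, $\ind f = M$ and $\ind F = N$. Let $\mathcal{Y}_{M,N}$ be the set of real sequences $\{\lambda_n, \gamma_n\}_{n \ge 0}$ such that $\lambda_0 < \lambda_1 < \ldots$, all $\gamma_n$ are positive, and for large $n$
\begin{equation} \label{eq:asymptotics}
\begin{aligned}
  \sqrt{\lambda_n} &= n - \frac{M+N}{2} + \frac{\sigma}{\pi n} + \frac{\xi_n}{n}, \\
  \gamma_n &= \frac{\pi}{2} \left( n - \frac{M+N}{2} \right)^{2M} \left( 1 + \frac{\xi_n'}{n} \right)
\end{aligned}
\end{equation}
with some $\sigma \in \mathbb{R}$ and $\{\xi_n\}, \{\xi_n'\} \in \ell_2$. The classical result that we use is the following. See \cite{GL51} and \cite[Theorems 1.1.3 and 1.5.2, Remarks 1.1.2 and 1.5.1]{FY01}, and also \cite{PT87}, \cite{CK06} for Dirichlet and mixed conditions.

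\begin{theorem}[constant boundary conditions] \label{thm:classical}
For $M, N \in \{-1, 0\}$, the map that takes a problem to its spectral data is a bijection of $\mathcal{X}_{M,N}$ onto $\mathcal{Y}_{M,N}$.
\end{theorem}

\begin{theorem} \label{thm:main}
For all $M, N \ge -1$, the map that takes a problem to its spectral data is a bijection of $\mathcal{X}_{M,N}$ onto $\mathcal{Y}_{M,N}$. Moreover, every sequence in $\mathcal{Y}_{M,N}$ is the spectral data of exactly one problem $\mathscr{P}(q,f,F)$ with $q \in \mathscr{L}_2(0,\pi)$ and $f, F \in \mathscr{R}$.
\end{theorem}
\begin{proof}
The formulas \eqref{eq:asymptotics} determine $M + N$ and $M$. Hence the sets $\mathcal{Y}_{M,N}$ are disjoint, and the second assertion follows from the first. Call a pair $(M,N)$ \emph{good} if the first assertion holds for it. We shall use that, for fixed $\mu$, the first line of \eqref{eq:asymptotics} implies
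\begin{equation} \label{eq:multiplier}
  \lambda_n - \mu = \left( n - \frac{M+N}{2} \right)^2 \left( 1 + O(n^{-2}) \right).
\end{equation}

\emph{Step 1: if $(M,N)$ is good, then so is $(M+1,N+1)$.} Consider the triples $(\mathscr{P},\mu,\nu)$ with $\mathscr{P} \in \mathcal{X}_{M,N}$, $\mu < \lambda_0$ and $\nu > 0$. By Lemma~\ref{lem:seeds} with $t = -\nu/\chi(\mu)$, they parametrize the problems in $\mathcal{X}_{M,N}$ equipped with a seed of type $(0,0)$. The involution matches these with the problems in $\mathcal{X}_{M+1,N+1}$ equipped with a seed of type $(1,1)$, and every problem in $\mathcal{X}_{M+1,N+1}$ has exactly one such seed. So $(\mathscr{P},\mu,\nu) \mapsto \widehat{\mathscr{P}}$ is a bijection onto $\mathcal{X}_{M+1,N+1}$. By Theorem~\ref{thm:involution}, the spectral data of $\widehat{\mathscr{P}}$ is
\[
  (\mu, \nu), \quad \bigl( \lambda_0, (\lambda_0 - \mu) \gamma_0 \bigr), \quad \bigl( \lambda_1, (\lambda_1 - \mu) \gamma_1 \bigr), \quad \ldots.
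\]
By \eqref{eq:multiplier} and $1/(n+1) = 1/n + O(n^{-2})$, this formula produces each element of $\mathcal{Y}_{M+1,N+1}$ exactly once, and nothing else, as $\{\lambda_n,\gamma_n\}$ runs over $\mathcal{Y}_{M,N}$, $\mu$ over $(-\infty,\lambda_0)$ and $\nu$ over $(0,\infty)$.

\emph{Step 2: $(M,N+1)$ is good if and only if $(M+1,N)$ is good.} Consider only seeds with $\mu = \lambda_0 - 1$. Every problem in $\mathcal{X}_{M,N+1}$ has exactly one such seed of type $(0,1)$, and every problem in $\mathcal{X}_{M+1,N}$ has exactly one of type $(1,0)$. These two types preserve $\lambda_0$, so the involution gives a bijection of $\mathcal{X}_{M,N+1}$ onto $\mathcal{X}_{M+1,N}$. It acts on the spectral data by
\[
  (\lambda_n, \gamma_n) \mapsto \bigl( \lambda_n, (\lambda_n - \lambda_0 + 1) \gamma_n \bigr),
\]
and by \eqref{eq:multiplier} this is a bijection of $\mathcal{Y}_{M,N+1}$ onto $\mathcal{Y}_{M+1,N}$.

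By Step 2, whether a pair is good depends only on $s = M + N$. By Step 1, the property passes from $s$ to $s + 2$. It holds for $s = -2$ and $s = -1$ by Theorem~\ref{thm:classical}, and hence for all $s$.
\end{proof}

\subsection{The constant in the asymptotics} \label{ss:sigma}

Theorem 4.2 of \cite{G17} also identifies $\sigma$, and this can be read off from \eqref{eq:p}. Let $\omega_1$ be the coefficient of $z^{\ind f}$ in $p_f$. Thus $\omega_1$ equals $0$ if $f = \infty$, $-h$ if $\ind f$ is even, and $1/h_0$ otherwise. Define $\Omega_1$ by $F$ in the same way. Then
\begin{equation} \label{eq:sigma}
  \sigma = \frac{1}{2} \int_0^\pi q(x) \,\du x + \omega_1 + \Omega_1.
\end{equation}
Indeed, the second coefficients in \eqref{eq:p} and in its reflected version give $\widehat\omega_1 = \omega_1 - w(0)$ and $\widehat\Omega_1 = \Omega_1 + w(\pi)$. Since $\widehat{q} = q - 2w'$, the right-hand side of \eqref{eq:sigma} is unchanged by the involution, and so is $\sigma$. Steps 1 and 2 connect every problem to one with constant boundary conditions, for which \eqref{eq:sigma} is classical \cite[Section 1.1]{FY01}.

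\begin{remark}
Sections~\ref{sec:preliminaries} and \ref{sec:transformations} require only $q \in \mathscr{L}_1(0,\pi)$. For such potentials and constant boundary conditions, \eqref{eq:asymptotics} and \eqref{eq:sigma} are known to hold with $\xi_n, \xi_n' = o(1)$. The same two steps carry this over to all $f, F \in \mathscr{R}$, which is the remaining part of \cite[Theorem 4.2]{G17}.
\end{remark}

\end{document}
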